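# Exact Backreaction on Moving Mirrors and Thermal Radiation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the radiation of a mirror of finite mass in 1+1 dimensions, exactly in the recoil and to first order in the reflectivity. The mirror is a quantum of a charged field, pulled by a force of arbitrary profile in retarded time. For the trajectory that imitates a collapse with surface gravity $\kappa$, we obtain the spectrum in closed form. Recoil raises the temperature of hard quanta from $\kappa/2\pi$ to $\kappa/\pi$. At late times the flux of a fermionic mirror dies out, while that of a bosonic mirror becomes stationary but not Planckian. We also prove that a fermionic mirror reaching its horizon in finite proper time emits finitely many quanta in each frequency band. The halved temperature $\kappa/4\pi$ of Tuning and Verlinde follows from the same amplitude when one fixes the final trajectory instead of the initial state.

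## 1. Introduction

A black hole formed by collapse radiates at the temperature $\kappa/2\pi$ [1], and a closely related effect is seen by accelerated observers [2]. Its simplest model is a mirror in flat space that recedes toward a light ray exponentially fast [3,4]. Each emitted quantum is accompanied by a partner whose frequency grows exponentially with the time of emission. A mirror of finite mass $m$ soon cannot supply this much momentum, so the prescribed trajectory must fail.

Tuning and Verlinde [5] estimated the consequences by inserting the classical recoil relation into saddle-point Bogolyubov coefficients. They found that the temperature falls to $\kappa/4\pi$ after a time $(2/\kappa)\log(2m/\kappa)$ and stays there. Their argument holds the trajectory after the collision fixed. It also reads the spectrum off the ratio $|\alpha/\beta|$, which presupposes a linear Bogolyubov transformation. Neither step was derived from a quantum theory of the mirror.

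Other treatments keep the mirror classical and let it respond to the mean stress tensor [6,7], or put the recoil into the mode functions at small acceleration [8]. Closest to our method is Parentani [9], who described the mirror by a charged quantum field and found decoherence effects for a heavy, uniformly accelerated mirror. Exact amplitudes for accelerated detectors in a constant electric field were given in [10]. We take from [9] the idea of a second-quantized mirror, from [11] the form of the coupling, and from [12] the solution of the Dirac equation in a field depending on one null coordinate. To our knowledge, the spectrum on the thermal trajectory has not previously been computed in such a theory.

We first recall the radiation from a prescribed trajectory. We then quantize the mirror and derive its spectrum for a general force, with no expansion in $1/m$. This leads to a general bound on the emission, and to explicit results for the thermal trajectory. Finally we identify the quantity computed in [5]. Throughout, the mirror reflects weakly. The argument of [5] is insensitive to a constant reflectivity, so it can be tested in this setting.

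## 2. Prescribed Mirror Trajectory

Let $u=t-x$ and $v=t+x$. We take two free massless scalars $\phi$ and $\chi$, which may be thought of as two polarizations. They couple to the worldline $v=V(u)$ through

$$S_{\rm int}=g\int\phi\,d\chi .\tag{2.1}$$

For a mirror at rest, $\Box\chi=-g\dot\phi\,\delta(x)$, so an incident $\phi$-wave returns as a $\chi$-wave of relative amplitude $-g/2$. To lowest order the reflectivity is therefore $r=g^2/4$ at every frequency.

The annihilation operator of a right-moving $\chi$-quantum of frequency $\omega'$ evolves into

$$b^{\rm out}_{\omega'}=b^{\rm in}_{\omega'}-g\sqrt{\frac{\omega'}{4\pi}}\int du\,e^{i\omega'u}\,\phi(u,V(u))+O(g^2).\tag{2.2}$$

Integrals over $u$ are defined with a factor $e^{-\epsilon|u|}$, $\epsilon\to0$. Since $b^{\rm in}$ annihilates the initial state, the first-order term determines the particle number to order $g^2$. The right-moving part of $\phi$ gives $\delta(\omega+\omega')=0$. The left-moving part creates a partner of frequency $\omega$, and

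$$\frac{d^2N}{d\omega'd\omega}=\frac{r}{4\pi^2}\frac{\omega'}{\omega}\left|\int du\,e^{i\omega'u+i\omega V(u)}\right|^2 .\tag{2.3}$$

This is $r$ times the $|\beta_{\omega\omega'}|^2$ of a perfect mirror.

We define the occupation function $n(\omega',\omega)$ by

$$d^2N=r\,n\,\frac{d\omega'}{2\pi}\frac{d\omega}{\kappa\omega}.\tag{2.4}$$

For $V=-e^{-\kappa u}/\kappa$ the integral in (2.3) is a Gamma function, and

$$n=\frac1{e^{2\pi\omega'/\kappa}-1}.\tag{2.5}$$

The emission time is fixed by $\omega=\omega'\delta^2$, where $\delta=(V')^{-1/2}=e^{\kappa u/2}$ is the Doppler factor. Thus $d\omega/\kappa\omega=du$, and (2.4) is a steady Planck flux with greybody factor $r$. As in [5], the partner frequency will serve as our clock.

## 3. Quantization of the Mirror

We now give the mirror a mass and a charge, and pull it to the left with an external electric field depending only on $u$. Its light-cone momentum, the one conjugate to $v$, is

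$$P(u)=p+A(u),$$

where $p>0$ is the initial value. We allow any smooth $A$ that rises from $0$ at $u=-\infty$ to $\infty$ at $u=+\infty$, with $A'>0$. The classical trajectory, proper time $\tau$ and proper acceleration $a$ satisfy

$$V'=\frac{m^2}{4P^2},\qquad d\tau=\frac{m\,du}{2P},\qquad a=\frac{2A'}{m},\qquad \frac{dP}{P}=a\,d\tau .\tag{3.1}$$

In the quantum theory the mirror is a particle of a Dirac field $\Psi$ or a complex scalar field $\Phi$. With $D=\partial_v-iA$, the field equations are

$$i\partial_u\Psi_L=\tfrac m2\Psi_R,\quad iD\Psi_R=\tfrac m2\Psi_L,\qquad\text{or}\qquad \left(\partial_uD+D\partial_u+\tfrac{m^2}2\right)\Phi=0 .$$

The coupling (2.1) becomes a local coupling to the mirror current,

$$S_{\rm int}=g\int du\,dv\;\phi\,(\rho_L\partial_u\chi+\rho_R\partial_v\chi).\tag{3.2}$$

Here $\rho_L=\Psi_L^\dagger\Psi_L$ or $\Phi^\dagger iD\Phi+{\rm h.c.}$ For a point particle it reduces to $\delta(v-V(u))$. The other component $\rho_R$ will not be needed, since $\partial_v$ annihilates the right-moving modes of $\chi$.

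Put $P_k=k+A(u)$ and expand

$$\Psi_L=\int\frac{dk}{\sqrt{2\pi}}\,e^{-ikv}c_k(u),\qquad \Phi=\int\frac{dk}{\sqrt{4\pi|P_k|}}\,e^{-ikv}c_k(u).$$

At equal $u$ we have $\{c_k,c_q^\dagger\}=\delta(k-q)$ for the fermion and $[c_k,c_q^\dagger]={\rm sgn}(P_k)\,\delta(k-q)$ for the boson. In both cases

$$i\partial_uc_k=\frac{m^2}{4P_k}\,c_k\qquad(P_k\neq0).\tag{3.3}$$

For $k>0$, $c_k$ annihilates a mirror and evolves by a phase at all times.

For $k<0$, $c_k$ starts as the creation operator $d_k^\dagger$ of an antimirror, but $P_k$ passes through zero at some time $u_k$. The solution retarded in $v$ is obtained from $k\to k+i0$. Integrating (3.3) through the pole then reduces its modulus by $e^{-\pi\eta}$, where

$$\eta=\frac{m^2}{4A'(u_k)}=\frac{m}{2a(u_k)} .\tag{3.4}$$

There is also a second solution, which vanishes for $u<u_k$ and is fixed by data at $v=-\infty$. It has positive energy $m^2/4P_k$, and describes a mirror that arrives from the far left and is turned around by the force. Calling its annihilation operator $\xi_k$, and absorbing constant phases, we have for $u>u_k$

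$$c_k(u)=\exp\left(-\frac{im^2}4\int^u\frac{du'}{P_k}\right)\left(e^{-\pi\eta}d_k^\dagger+\xi_k\right).\tag{3.5}$$

The canonical relations fix the (anti)commutator of $\xi_k$ and $\xi_q^\dagger$ to be $B\,\delta(k-q)$, with

$$B=1\mp e^{-2\pi\eta}.\tag{3.6}$$

Upper signs refer to the fermion throughout.

The in-vacuum $|0\rangle$ is annihilated by $d_k$, by $\xi_k$ and by the $c_k$ with $k>0$. For the Dirac field, this is the operator solution and the state of [12]. There it is shown that, after $u_k$, the mode holds a pair-created particle with probability $e^{-2\pi\eta}$. So $B$ is a Pauli or Bose factor.

Setting $B=1$ for $k>0$, we obtain

$$\langle0|c_k(u)c_q^\dagger(u')|0\rangle=B\,\delta(k-q)\exp\left(-\frac{im^2}4\int_{u'}^u\frac{du''}{P_k}\right)\tag{3.7}$$

if $P_k>0$ at both times. Otherwise this expectation value is zero.

With the coupling (3.2), the integral in (2.3) is replaced by the operator

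$$M=\int du\,dv\,e^{i\omega'u+i\omega v}\rho_L=\int du\,e^{i\omega'u}\int dk\,\gamma\,c_{k-\omega}^\dagger c_k .$$

The vertex factor is $\gamma=1$ for the fermion and $\gamma=(P_k+P_{k-\omega})/\big(2\sqrt{|P_kP_{k-\omega}|}\big)$ for the boson.

Let $c_f^\dagger$ create one incoming mirror in a normalized packet $f(p)$, $p>0$. We need the norm of

$$Mc_f^\dagger|0\rangle=c_f^\dagger M|0\rangle+[M,c_f^\dagger]\,|0\rangle .$$

The two terms are orthogonal. Indeed, the commutator is linear in the field, so their overlap is proportional to $\langle0|M|0\rangle$, which vanishes by translation invariance in $v$.

The first term has the same norm as $M|0\rangle$, because $c_fM|0\rangle$ involves only $c_{p+\omega}|0\rangle=0$. It represents radiation that the electric field produces with no incoming mirror (for this process in QED see [13]). From now on $N$ denotes the excess over this background, which is the radiation due to the mirror.

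Right-moving partners do not contribute to the excess. For them $M$ contains the charge $\int dv\,\rho_L$, whose commutator with $c_f^\dagger$ is independent of $u$, and we again get $\delta(\omega+\omega')$.

The norm of the second term follows from (3.7). It is the average over $p$, with weight $|f(p)|^2$, of the following result:

$$\boxed{\;\frac{d^2N}{d\omega'd\omega}=\frac r{4\pi^2}\frac{\omega'}\omega\,B\,|I|^2,\qquad I=\int_{P(u)>\omega}du\,\gamma\,e^{i\omega'u+i\theta(u)}\;}\tag{3.8}$$

where

$$\theta'(u)=\frac{m^2}4\left(\frac1{P-\omega}-\frac1P\right).\tag{3.9}$$

Here $\gamma$ is evaluated at $k=p$. For $\omega<p$ we have $B=1$. For $\omega>p$ the integral starts at the time $u_\omega$ at which $P=\omega$, and $B$ is given by (3.6) with $\eta=m/2a(u_\omega)$.

No approximation in $m$ has been made. As $m\to\infty$ at fixed trajectory, $\theta'\to\omega V'$ and $B,\gamma\to1$, so we recover (2.3). A phase of the form (3.9), for reflection rather than pair creation, appears in [8].

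## 4. General Trajectories

For the fermionic mirror, (3.8) can be controlled without specifying the force. The key fact is that $\theta'$ is positive and decreases to zero.

Write $\psi=\omega'u+\theta$ and $y=\omega'/\psi'$, so that $y$ increases to 1. An integration by parts, as in van der Corput's lemma, gives

$$\omega'\int_{u_1}^\infty e^{i\psi}du=i\,y(u_1)e^{i\psi(u_1)}+i\int_{u_1}^\infty e^{i\psi}\,dy .\tag{4.1}$$

For $\omega>p$ let $u_1\to u_\omega$, where $y\to0$. Then

$$\omega'|I|\le1 .\tag{4.2}$$

This cannot be improved. If the trajectory has a horizon, meaning $\int^\infty du/P^2<\infty$, then $\theta$ increases to a finite limit. Integrating $e^{i\omega'u}$ by parts shows that $\omega'I\to ie^{i\theta(\infty)}$ as $\omega'\to0$.

For $\omega<p$ let $u_1\to-\infty$. The oscillating boundary term is removed by the factor $e^{-\epsilon|u|}$, and

$$\omega'|I|\le\frac w{\omega'+w},\qquad w=\theta'(-\infty)=\frac{\mu\,\omega}{p-\omega},\qquad \mu=\frac{m^2}{4p}.$$

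Since $d\omega/\omega=\mu\,dw/[w(w+\mu)]$, these partners contribute at most

$$\int_0^p\frac{d\omega}\omega\,\omega'^2|I|^2\le\int_0^\infty\frac{\mu\,dw}{(w+\mu)(w+\omega')}=\frac{\mu\log(\mu/\omega')}{\mu-\omega'} .$$

For $\omega>p$ we substitute $\omega=P(u)$, so that $d\omega/\omega=a\,d\tau$ and $2\pi\eta=\pi m/a$. Adding the two ranges, we arrive at

$$\boxed{\;\omega'\frac{dN}{d\omega'}\le\frac r{4\pi^2}\left[\frac{\mu\log(\mu/\omega')}{\mu-\omega'}+\int d\tau\;a\left(1-e^{-\pi m/a}\right)\right]}\tag{4.3}$$

The integrand is at most $\min(a,\pi m)$. The part of the integral before any given time is therefore at most $\log(P/p)$. The part after it is at most $\pi m$ times the remaining proper time.

Hence *a fermionic mirror that reaches its horizon in finite proper time emits finitely many quanta in every band $0<\omega_1'\le\omega'\le\omega_2'<\infty$*. This covers every trajectory whose Doppler factor grows exponentially in $u$. None of them sustains a steady flux, at any temperature.

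If $a$ is non-decreasing there is a matching lower bound. In that case $P-\omega\ge A'(u_\omega)(u-u_\omega)$, so $\theta'\le\eta/(u-u_\omega)$. Split $I$ at $u_1=u_\omega+\Delta$. The first piece is at most $\Delta$ in modulus, and (4.1) bounds the second from below:

$$\omega'|I|\ge 2y(u_1)-1-\omega'\Delta\ge1-\frac{2\eta}{\omega'\Delta}-\omega'\Delta .$$

Choosing $\omega'\Delta=\sqrt{2\eta}$ gives $\omega'|I|\ge1-2\sqrt{m/a}$. For $a\gg m$ the amplitude thus comes from the edge $u=u_\omega$, and uniformly in frequency

$$dN=\frac{r\,m}{4\pi}\,d\tau\,\frac{d\omega'}{\omega'}\left[1+O\big(\sqrt{m/a}\big)\right].\tag{4.4}$$

The emission per unit proper time has become independent of the acceleration.

## 5. Backreaction on the Thermal Spectrum

We now choose

$$A=\frac m2e^{\kappa u/2},\qquad s=\frac{2\omega'}\kappa .$$

The classical mirror starts out inertial and approaches the trajectory of section 2. For $\omega>p$ put $z=(\omega-p)/A$. Integrating (3.9) gives

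$$\theta=\eta\log(1-z)+\eta_p\log\left(1+\frac{pz}{\omega-p}\right),\qquad \eta=\frac{m^2}{2\kappa(\omega-p)},\quad \eta_p=\frac{m^2}{2\kappa p}.$$

Up to a phase, $I=(2/\kappa)J$, with $J=\int_0^1dz\,z^{-1-is}\gamma\,e^{i\theta}$. The convergence factor now takes the form $z^\epsilon$. For the fermion this is Euler's integral,

$$J=\frac{\Gamma(-is)\Gamma(1+i\eta)}{\Gamma(1+i\eta-is)}\;{}_2F_1\!\left(-i\eta_p,-is;\,1+i\eta-is;\,\frac{-p}{\omega-p}\right).\tag{5.1}$$

The limit $p\to0$ removes the initial inertial stage. The occupation function (2.4) is then, at all times and frequencies,

$$\boxed{\;n=\frac s\pi\left(1\mp e^{-2\pi\eta}\right)|J|^2,\qquad J=\int_0^1\frac{dz}{z^{1+is}}\,\gamma\,(1-z)^{i\eta}e^{i\eta z}\;}\tag{5.2}$$

with $\eta=m^2/2\kappa\omega$. For the fermion, the ${}_2F_1$ in (5.1) becomes ${}_1F_1(-is;1+i\eta-is;i\eta)$. For the boson, $\gamma=(1-z/2)/\sqrt{1-z}$, and $J$ is a sum of two such terms. We examine three regimes.

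*Early times.* Let $\eta\to\infty$ at fixed $s$. The phase $\eta[\log(1-z)+z]$ is stationary only at $z=0$, where it behaves as $-\eta z^2/2$. Therefore $|J|^2\to\frac14|\Gamma(is/2)|^2e^{-\pi s/2}$, which gives back the Planck law (2.5).

*Hard quanta.* Let $s,\eta\to\infty$, keeping fixed the variable used in [5],

$$x^2=\frac{\omega\omega'}{m^2}=\frac s{4\eta}.$$

The integrand is $\gamma\,e^{i\eta f}/z$, with $f=-4x^2\log z+\log(1-z)+z$. The saddle points satisfy $z^2=4x^2(z-1)$, and at them $z^2f''=4x^2(2-z)/(1-z)$.

Deform the contour into the lower half plane. It first follows the semicircle $z=1-e^{i\beta}$, $0<\beta<\pi$, from $0$ to $2$, and then returns from $2$ to $1$ below the cut. On the straight part ${\rm Im}f=\pi$. On the semicircle

$${\rm Im}f=2x^2(\pi-\beta)+\beta-\sin\beta,\qquad \frac{d\,{\rm Im}f}{d\beta}=2\left(\sin^2\frac\beta2-x^2\right).$$

For $x<1$, ${\rm Im}f$ has a strict minimum along the whole contour at $\beta=2\arcsin x$. This point is the saddle $z_*=2x\,e^{-i\arccos x}$.

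For $x>1$, the minimum is the value $\pi$ on the straight part. That part contains exactly one stationary point, $z_*=1+q^2$ with $q=x-\sqrt{x^2-1}$.

In both cases the rest of the contour is subleading, by integration by parts. The Gaussian integral at $z_*$ gives

$$n\simeq2|\gamma(z_*)|^2\left|\frac{1-z_*}{2-z_*}\right|e^{-2\eta\,{\rm Im}f(z_*)} .$$

With the convention $q=1$ for $x<1$, this reads

$$n\simeq q\,|1-x^2|^{\mp1/2}\exp\left[-\frac{4\omega'}\kappa R(x)\right]\qquad(x\ne1),\tag{5.3}$$

where

$$R(x)=\begin{cases}\arccos x+\dfrac{\arcsin x-x\sqrt{1-x^2}}{2x^2},&x<1,\\[3mm] \dfrac\pi{4x^2},&x>1.\end{cases}\tag{5.4}$$

The exponent is the same for both statistics. For $x<1$, differentiation shows that

$$R(x)=\frac1{x^2}\int_0^x2x'\arccos x'\,dx' .$$

This is an average over the emitted energy, as in the self-interaction corrections for black holes [14]. It decreases monotonically from $\pi/2$ to $\pi/4$. *The temperature $T=\kappa/4R$ therefore rises from $\kappa/2\pi$ at $x=0$ to $\kappa/\pi$ at $x=1$.* Over the same interval, the temperature of [5] falls to $\kappa/4\pi$.

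For $x<1$, the real part of the saddle time still satisfies $\omega=\omega'\delta^2$. Hence $x=\omega'\delta/m$ is the rest-frame frequency in units of $m$. At that time $a/m=x/s\ll1$, so the heating takes place while the creation of mirror pairs is still exponentially rare.

*Late times.* Let $\eta\to0$ at fixed $s$. The integrand of $I$ then depends only on $u-u_\omega$, with $\omega=\frac m2e^{\kappa u_\omega/2}$. So $d\omega/\kappa\omega=du/2$, and the flux is $r\,(n/2)\,d\omega'du/2\pi$. This regime begins when $a\sim m$, at $u\approx(2/\kappa)\log(2m/\kappa)$, which confirms the time scale of [5].

After subtracting $\int_0^1 z^{-1-is}dz=i/s$, we can take the limit in (5.2) by dominated convergence. For the fermion $J\to i/s$ and $B\simeq2\pi\eta$, so that

$$\frac n2\simeq\frac m{2\omega'}\,e^{-\kappa u/2},\tag{5.5}$$

in agreement with (4.4). For the boson $B\to2$ and

$$J\to\frac{\sqrt\pi\,\Gamma(-is)}{\Gamma(\frac12-is)}\,\frac{1-is}{1-2is}.$$

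Using $|\Gamma(is)/\Gamma(\frac12+is)|^2=\coth(\pi s)/s$, we find

$$\frac n2\to\frac{\kappa^2+4\omega'^2}{\kappa^2+16\omega'^2}\,\coth\frac{2\pi\omega'}\kappa .\tag{5.6}$$

Thus the fermionic flux decays, and the bosonic flux becomes stationary with a non-thermal shape. Ignoring the statistical factor would not produce a Planck law either. Setting $B=1$ for the fermion gives $n/2\to\kappa/4\pi\omega'$ at all frequencies. This is the Rayleigh–Jeans limit of the result of [5], with no Boltzmann cutoff.

## 6. Fixed Final Trajectory

It remains to explain the factor $1/2$. In [5] the mirror is required to lie on the thermal trajectory *after* the collision. In (3.8) the final momentum is $P-\omega$, so this condition means $p=\omega$.

With $\delta=2A/m$, the stationary-phase equation then becomes

$$\omega'=\frac{-\omega}{\delta^2+2\omega\delta/m}.$$

This is exactly the recoil relation of [5], continued to negative ingoing frequency.

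We can now do the integral without approximation. For the fermion, with $z=\omega/A$ and $\eta=m^2/2\kappa\omega$,

$$\tilde J=\int_0^\infty\frac{dz}{z^{1+is}}(1+z)^{i\eta}e^{-i\eta z}=\Gamma(-is)\,U(-is,\,1+i\eta-is,\,i\eta),\tag{6.1}$$

where $U$ is Tricomi's function. The corresponding occupation function is $\tilde n=s|\tilde J|^2/\pi$. For $\eta\to\infty$ it again tends to (2.5).

To find the opposite limit, rotate the contour by setting $z=-iw/\eta$:

$$\tilde J=e^{-\pi s/2}\eta^{is}\int_0^\infty\frac{dw}{w^{1+is}}\left(1-\frac{iw}\eta\right)^{i\eta}e^{-w}.$$

As $\eta\to0$, the middle factor differs from 1 by $O(\eta\log(1+w/\eta))$. The integral is therefore $\Gamma(-is)+O(\eta\log^2\eta)$, and

$$\frac{\tilde n}2\to\frac1{e^{4\pi\omega'/\kappa}-1}.\tag{6.2}$$

With the late-time clock $d\omega/\kappa\omega=du/2$, this is a Planck law at $\kappa/4\pi$, with the correct normalization.

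The halved temperature is thus an exact property of the amplitude with fixed final trajectory. However, each value of $\omega$ in (6.1) refers to a different initial state: a mirror that already carries the momentum of the partner before the force begins to act. Summing over $\omega$ sums over these preparations. The radiation from a given incoming mirror is described by (5.1) and (5.2).

We close with the limits of the calculation. All results are of first order in $r$, and we have not solved the perfectly reflecting mirror of finite mass. The electric field is external, so its screening by the created pairs is not included.

The field also extends to $v=-\infty$. This matters for $x>1$, where the saddle has $P-\omega<0$ and the exponential in (5.3) equals the Schwinger factor $e^{-2\pi\eta}$. We interpret this branch as annihilation of the mirror with a pair-created antimirror. In an unbounded field these antimirrors have unbounded energies, and the spectrum is not integrable at large $\omega'$. For this reason the finiteness in section 4 is stated band by band.
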